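\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\vol}{{\rm vol}}
\newcommand{\inte}{{\rm int}}
\newcommand{\sect}[1]{\vspace{0.6cm}\noindent{\Large\bf #1}\par\medskip\noindent}
\newcommand{\item1}{}
\newcommand{\hd}[1]{\par\medskip\noindent{\bf #1}}
\newcommand{\done}{\hfill$\Box$\par}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\LARGE\bf Multiple Translative Tiles with Parallelotope Facets}
\medskip
\centerline{\LARGE\bf in All Dimensions}

\bigskip\bigskip
\centerline{\begin{minipage}{12cm}
{\bf Abstract.} For every dimension $n$ and every multiplicity $k$, this paper classifies the $k$-fold translative tiles whose facets are parallelotopes, up to finitely many affine classes. {\it Apart from parallelohedra and these exceptions, they are built from Gale transforms of neighborly polytopes, and they are $k$-fold lattice tiles.} Those with $n+3$ generators come from convex lattice $(n+3)$-gons of area $k/2$. In addition, every $\E^n$ with $n\ge3$ contains a sixfold lattice tile which is neither a parallelohedron nor a direct sum.
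\end{minipage}}

\sect{1. Introduction}
Let $P$ be a convex body and $X$ a discrete multiset in $\E^n$. If almost every point is covered exactly $k$ times by the translates $P+x$, $x\in X$, then $P+X$ is a {\it $k$-fold translative tiling} and $P$ is a {\it $k$-fold translative tile}. When $X$ is a lattice, one speaks of a {\it $k$-fold lattice tile}. The onefold lattice tiles are the {\it parallelohedra}. Venkov \cite{venk} and McMullen \cite{mcmu} characterized them and showed that there are no other onefold translative tiles.

The basic problem of the subject is to classify the $k$-fold tiles of $\E^n$ for given $n$ and $k$ (see \cite{grs,hsyz2}). So far the published answers concern small $n$ and $k$. Yang and Zong \cite{yz} proved that in the plane nothing new happens for $k\le4$, and that certain octagons and decagons appear at $k=5$. Zong \cite{zong} determined the planar sixfold lattice tiles. In $\E^3$, Han, Sriamorn, Yang and Zong \cite{hsyz1,hsyz2,hsyz3} showed that only parallelohedra occur for $k\le4$, and that $k=5$ adds only cylinders over those octagons and decagons.

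When the multiplicity is not prescribed, Bolle \cite{boll} and Lev and Liu \cite{levliu} gave criteria for multiple tiling with a given lattice, and Liu \cite{liu} and Yang \cite{yang} proved that planar multiple translative tiles are multiple lattice tiles. The structure of the set $X$ was studied in \cite{kolo,gkrs}.

This paper treats all $n\ge2$ and all $k$ at once, for {\it cubical} polytopes, that is, polytopes whose facets are parallelotopes. Every polygon is cubical. A cubical multiple tile is a zonotope
$$P=\sum_{i=1}^N\left[-\tfrac12v_i,\tfrac12v_i\right]\eqno(1)$$
whose generators are in {\it general position}: any $n$ of them are linearly independent. The signs of the generators may be chosen freely. Such a zonotope is a parallelohedron exactly when $N\le n+1$.

\hd{Definition 1.} A family of at least $n+1$ vectors in general position is {\it balanced} if every hyperplane spanned by $n-1$ of them has equally many of the others on its two sides.

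\medskip
A balanced family has $n+2d+1$ members for some $d\ge 0$. By Gale's criterion (see \cite[Lecture 6]{zieg}), for $d\ge1$ these families are, up to positive rescaling, the Gale transforms of neighborly $2d$-polytopes with vertices in general position.

\hd{Definition 2.} Let $P$ be a cubical zonotope with $N\ge n+2$.

\smallskip\noindent
(I) $P$ is of {\it type I} if it has a balanced family of generators $v_1,\ldots,v_N$ whose differences generate a lattice $\Lambda$. We then put $\kappa=\vol(P)/\det\Lambda$.

\smallskip\noindent
(II) $P$ is of {\it type II} if it has generators $v_1,\ldots,v_{N-1},u$ such that the $v_i$ are balanced, their differences together with $u$ generate a lattice $\Lambda$, and $rv_1\in\Lambda+\R u$ for some positive integer $r$. With the least such $r$, we put $\kappa=r\,\vol(P)/\det\Lambda$.

\hd{Theorem 1.} {\it Let $n\ge2$ and $k\ge1$. With the exception of finitely many affine classes, the following statements are equivalent for a cubical polytope $P$ in $\E^n$:}
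\begin{enumerate}
\item {\it $P$ is a $k$-fold translative tile;}
\item {\it $P$ is a $k$-fold lattice tile;}
\item {\it $P$ is a parallelohedron, or it is of type I or II with $\kappa$ dividing $k$.}
\end{enumerate}
{\it Each exception is an affine image of a zonotope with integer generators.}

\hd{Theorem 2.} {\it A cubical polytope is a translative tile of some multiplicity if and only if it is a parallelohedron, an affine image of a zonotope with integer generators, or of type I or II.}

\medskip
The first nontrivial tiles of type I can be written down explicitly. Let $D$ be a convex lattice $(n+3)$-gon with edge vectors $x_i\in\Z^2$. Choose $c_i>0$ such that the points $x_i/c_i$ are the vertices of a convex $(n+3)$-gon; for example, $c_i=\|x_i\|$ will do. Let $P(D,c)\subset\E^n$ be the zonotope whose generators satisfy the three relations
$$\sum_ix_{i1}v_i=\sum_ix_{i2}v_i=\sum_ic_iv_i=0\eqno(2)$$
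and only their consequences. It is defined up to a linear map.

\hd{Theorem 3.} {\it The zonotope $P(D,c)$ is a $k$-fold lattice tile with $k=2\,{\rm area}(D)$. Conversely, with finitely many affine exceptions, every cubical $k$-fold translative tile with $n+3$ generators is a $P(D,c)$ with ${\rm area}(D)=k/2$.}

\medskip
Let $a(N)$ be twice the least area of a convex lattice $N$-gon. Its values for $N=5,\ldots,10$ are $5,6,13,14,21,28$, and it grows like $N^3$ (see \cite{simp,bato}).

\hd{Theorem 4.} {\it The least $k$ for which $\E^n$ has infinitely many affinely inequivalent cubical $k$-fold translative tiles other than parallelohedra is $a(n+3)$.}

\medskip
Thus the number five in the planar theory is twice the area of the smallest lattice pentagon. In $\E^3$ the smallest lattice hexagon gives a sixfold tile which is not a cylinder (Example 1). Outside the cubical class, this happens in every dimension.

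\hd{Theorem 5.} {\it For every $n\ge3$ there is a sixfold lattice tile in $\E^n$ which is neither a parallelohedron nor a direct sum of two bodies of lower dimension.}

\medskip
For $n=2$, Theorem 2 is a form of Liu's characterization \cite{liu}. The computation in Lemma 6 corresponds to the description of the flow lattices of uniform oriented matroids by Hochst\"attler and Nickel \cite{honi}, where neighborliness also appears. Averaging a difference equation to produce periodic functions, as in Lemma 10, is a known device (see \cite{kasz,grta}).

The finitely many exceptions are not listed here. Nor does this paper decide whether all three- and fourfold tiles in dimension $n\ge4$ are parallelohedra.

\sect{2. Some Basic Known Results}
We collect here the results which will be quoted later.

\hd{Lemma 1 (Gravin, Robins and Shiryaev \cite{grs}).} {\it A multiple translative tile is a centrally symmetric polytope, and its facets are centrally symmetric.}

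\medskip
If such a polytope is centered at the origin, its facets come in pairs $F\pm\frac12t$, where $F=-F$. We call $t$ a {\it facet vector} and write $\sigma_F$ for the $(n-1)$-dimensional volume measure on $F$. Let $T_a$ denote translation by $a$, acting on measures and functions, and let $\delta_X=\sum_{x\in X}\delta_x$.

\hd{Lemma 2 (see \cite{grs,kolo}).} {\it For such a polytope $P$ and a nonempty discrete multiset $X$, the family $P+X$ is a multiple tiling if and only if}
$$\sigma_F*(1-T_t)\delta_X=0\quad\hbox{\it for every pair of opposite facets.}\eqno(3)$$

Indeed, the gradient of the covering function is the sum of the measures (3), translated and multiplied by the facet normals, and these measures are mutually singular. In particular, if a lattice $\Lambda$ contains all facet vectors, then $P+\Lambda$ is a tiling of multiplicity $\vol(P)/\det\Lambda$. Passing to a superlattice of index $j$ multiplies the multiplicity by $j$.

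\hd{Lemma 3 (Venkov \cite{venk}, McMullen \cite{mcmu}).} {\it A centrally symmetric polytope with centrally symmetric facets is a parallelohedron if and only if each of its belts has four or six facets.}

\hd{Lemma 4 (\cite{yz} and \cite{hsyz1,hsyz2,hsyz3}).} {\it A planar $k$-fold translative tile with $k\le4$ is a parallelohedron. A three-dimensional $k$-fold translative tile with $k\le5$ is a parallelohedron or a cylinder over a polygon.}

\medskip
A polytope whose two-dimensional faces are centrally symmetric is a zonotope \cite[Lecture 7]{zieg}. Together with Lemma 1, this shows that a cubical multiple tile has the form (1). Its generators are in general position, since each facet has only $n-1$ edge directions. Each belt has $2(N-n+2)$ facets, so by Lemma 3 it is a parallelohedron exactly when $N\le n+1$.

\sect{3. Some Properties of Cubical Zonotopes}
Let $P$ be given by (1), with generators in general position and $N\ge n+2$. We always regard $P$ together with its list of generators, and we allow $n=1$ when $P$ arises as a projection. For a set $I$ of $n-1$ indices, let $\ell_I$ be a nonzero linear functional vanishing on the $v_i$ with $i\in I$. The corresponding facets are $F_I\pm\frac12t_I$, where
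$$F_I=\sum_{i\in I}\left[-\tfrac12v_i,\tfrac12v_i\right],\qquad t_I=\sum_{j\notin I}{\rm sgn}(\ell_I(v_j))\,v_j.$$

Let $n\ge2$, and let $J$ be a set of $n-2$ indices. Project along the generators indexed by $J$. Change signs and list the other $m=N-n+2$ generators as $g_1,\ldots,g_m$, so that their images lie in an open half-plane in angular order. Any one of them can be made the last. Up to sign, the facet vectors $t_I$ with $I\supset J$ are
$$\tau_i=\sum_{l>i}g_l-\sum_{l<i}g_l,\qquad\hbox{and}\qquad\tau_i-\tau_{i+1}=g_i+g_{i+1}.\eqno(4)$$

The volume of $P$ is the sum of the numbers $|\det(v_i:i\in B)|$ over all sets $B$ of $n$ indices. If the generators generate a lattice $G$, we define the {\it height} $h(P)=\vol(P)/\det G$; otherwise $h(P)=\infty$. Equivalently, $h(P)$ is the least sum of positive integers proportional to these determinants. By Cramer's rule, there are only finitely many affine classes with $h(P)\le C$.

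Let $P/v_j$ be the projection of $P$ along $v_j$. Its generators are again in general position, and its determinants are proportional to those of $P$ with $j\in B$. In particular $h(P/v_j)\le h(P)$.

\hd{Lemma 5.} {\it If $n\ge2$ and $i\ne j$, then $h(P)$ is bounded in terms of $n$, $N$, $h(P/v_i)$ and $h(P/v_j)$.}

\hd{Proof.} Choose a basis of generators containing $v_i$ and $v_j$. By Cramer's rule, each coordinate of each other generator is a quotient of two determinants which both involve $v_i$ or both involve $v_j$. Hence it is a rational number with numerator and denominator at most $\max\{h(P/v_i),h(P/v_j)\}$ in absolute value. \done

\hd{Lemma 6.} {\it Let $n\ge2$ and let $V$ be a set of at least $n$ indices. Suppose that a subgroup $\Gamma$ of $\E^n$ contains $v_j$ for all $j\notin V$ and $t_I$ for all $I\subset V$. Then, after changing signs, all $v_i$ with $i\in V$ are congruent modulo $\Gamma$. Moreover, either they are balanced, or there is an integer $1\le s\le N$ such that $sv_i\in\Gamma$ for all $i$.}

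\hd{Proof.} Modulo $\Gamma$, the generators outside $V$ may be ignored. For $J\subset V$, formula (4), applied to the generators indexed by $V$, shows that those indexed by $V\setminus J$ are congruent up to sign. Any two indices of $V$ avoid some $J$. So we may choose signs such that $v_i\equiv w$ for all $i\in V$. For $I\subset V$ we get
$$0\equiv t_I\equiv s_Iw,\qquad s_I=\sum_{j\in V\setminus I}{\rm sgn}(\ell_I(v_j)).$$
If all $s_I$ vanish, the family is balanced. Otherwise take $s=|s_I|\ne0$. \done

\medskip
A balanced family satisfies a linear relation with positive coefficients. For otherwise the pointed cone of functionals which are nonnegative on the family would have an extreme ray $\pm\ell_I$, contrary to Definition 1. Consequently, the differences of a balanced family span $\E^n$.

Next, suppose that $v_1,\ldots,v_{N-1}$ are balanced and that a group $\Lambda$ contains their differences and $v_N$. Then
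$$t_I\in\Lambda\quad\hbox{if }N\notin I,\qquad\qquad t_I\equiv\pm v_1\pmod\Lambda\quad\hbox{if }N\in I.\eqno(5)$$
The first statement is immediate. For the second, use (4) with $J=I\setminus\{N\}$ and $g_m=\pm v_N$. For $l<m$, write $g_l$ as $\epsilon_l=\pm1$ times a generator. Balance gives $\sum_{i<l<m}\epsilon_l=\sum_{l<i}\epsilon_l$ for every $i<m$, so the signs $\epsilon_l$ alternate. Since $m-1$ is odd, $\tau_m\equiv-\epsilon_1v_1$.

\hd{Lemma 7.} {\it A zonotope of type I or II is a $\kappa$-fold lattice tile.}

\hd{Proof.} For type I, every $t_I$ is a sum of differences of generators. So it lies in $\Lambda$, and Lemma 2 applies.

For type II, write $v_N=u$, choose $\lambda\in\R$ with $r(v_1+\lambda u)\in\Lambda$, and put
$$\Lambda'=\Lambda+\Z(v_1+\lambda u).\eqno(6)$$
This lattice contains $\Lambda$ with index $r$. If $N\notin I$, then $t_I\in\Lambda'$ by (5). If $N\in I$, then $\sigma_{F_I}*\delta_{\Lambda'}$ is invariant under $\Lambda'+\R u$, because $u$ is both an edge vector of the parallelotope $F_I$ and a vector of $\Lambda'$. By (5), $t_I$ belongs to $\Lambda'+\R u$. Hence (3) holds in both cases. \done

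\medskip
In the last lemma of this section, general position is not assumed.

\hd{Lemma 8.} {\it Suppose that the differences of $v_1,\ldots,v_{n+3}$ generate a lattice $\Lambda$ in $\E^n$, and that $\sum c_iv_i=0$ with all $c_i>0$. Let $b,b'$ be a basis of the group
$$\Big\{z\in\Z^{n+3}:\ \sum z_i=0,\ \sum z_iv_i=0\Big\},$$
and put $x_i=(b_i,b_i')$. Suppose that the points $x_i/c_i$ are distinct and lie on the boundary of their convex hull. Then the $x_i$ are the edge vectors of a convex lattice $(n+3)$-gon $D$, and the zonotope $P$ generated by the $v_i$ satisfies}
$$\vol(P)/\det\Lambda=2\,{\rm area}(D).$$

\hd{Proof.} The vectors $b,b',c$ form a basis of the space of linear relations among the $v_i$. Hence the convex hull of the points $x_i/c_i$ is two-dimensional. Since $\sum x_i=0$, the origin is in its interior. So the $x_i$ have distinct directions. Numbered counterclockwise, they are the edge vectors of a convex lattice $(n+3)$-gon $D$.

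Let $\phi:\R^{n+3}\to\E^n$ send the $i$th unit vector to $v_i$. We may normalize volume so that
$$\det(\phi z_1,\ldots,\phi z_n)=\det(z_1,\ldots,z_n,b,b',c).$$
Completing $b,b'$ to a basis of the integer vectors with coordinate sum zero, we get $\det\Lambda=\sum c_i$. Put $y_i=(x_i,c_i)\in\R^3$. Then
$$|\det(v_i:i\in B)|=|\det(y_i:i\notin B)|.\eqno(7)$$
By convexity, $\det(y_i,y_j,y_l)\ge0$ for $i<j<l$. Therefore
$$\vol(P)=\sum_{i<j<l}\big(c_i\det(x_j,x_l)+c_j\det(x_l,x_i)+c_l\det(x_i,x_j)\big).$$
The coefficient of $c_i$ is the sum of $\det(x_j,x_l)$ over the pairs for which $i,j,l$ are in cyclic order. This is $2\,{\rm area}(D)$, by the usual area formula based at the endpoint of the $i$th edge. Thus $\vol(P)=2\,{\rm area}(D)\sum c_i$. \done

\medskip
We shall also use the fact that every linear functional $\ell$ on $\E^n$ gives a relation
$$\sum_i\ell(v_i)\,y_i=0.\eqno(8)$$

\sect{4. Averaged Tilings and Their Periods}
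A multiple tiling need not be periodic. We obtain periods by averaging, which leads to the following class of measures.

\hd{Definition 3.} A nonnegative measure $\nu$ on $\E^n$ is an {\it averaged tiling of level $K$} for $P$ if
\begin{enumerate}
\item[(a)] $\nu(\{0\})\ge1$;
\item[(b)] $\nu(\inte(P)+y)\le K$ for every $y$;
\item[(c)] $\sigma_{F_I}*(1-T_{t_I})\nu=0$ for every $I$.
\end{enumerate}

If $P+X$ is a $k$-fold tiling and $0\in X$, then $\delta_X$ is an averaged tiling of level $k$. In this section, {\it bounded} means bounded in terms of $n$, $N$ and $K$.

Put $f(x)=\nu(\{x\})$. By (b), $0\le f\le K$. The measure $\sigma_{F_I}$ is a convolution of uniform measures on segments. Differentiating (c) once along each of these segments and taking atoms, we obtain
$$(1-T_{t_I})\prod_{i\in I}(1-T_{v_i})\,f=0.\eqno(9)$$

\hd{Lemma 9.} {\it If an averaged tiling of level $K$ has all $sv_i$ as periods, for a positive integer $s$, then $h(P)\le s^nK$.}

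\hd{Proof.} By (a) and (b), each translate of $\inte(P)$ contains at most $K$ periods. So the periods form a lattice $\Gamma$, and averaging over the translates gives $\vol(P)\le K\det\Gamma$. The generators lie in $\frac1s\Gamma$. \done

\hd{Lemma 10.} {\it Let $\nu$ be an averaged tiling of level $K$. Let $g$ be either $f$ or $f-T_tf$ for some vector $t$. Suppose that $|g(x_0)|\ge1$ for some $x_0$, and that
$$\prod_{i=1}^p(1-T_{a_i})\,g=0,\qquad 1\le p\le n.$$
Then there is an averaged tiling of level $2^{n+1}K$ whose periods include all periods of $\nu$ and at least one $a_i$.}

\hd{Proof.} The equation remains true when each $a_i$ is replaced by $m_ia_i$, with $m_i$ a positive integer. Hence
$$1\le\sum_{\emptyset\ne S\subset\{1,\ldots,p\}}\Big|g\Big(x_0+\sum_{i\in S}m_ia_i\Big)\Big|.$$
Each term is at most a sum of two values of $f$. Average over $1\le m_i\le R$. It follows that there are a nonempty set $S$ and a point $x_1\in\{x_0,x_0-t\}$ such that, for infinitely many $R$, the mean of $f(x_1+\sum_{i\in S}m_ia_i)$ is at least $2^{-n-1}$.

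Let $\nu_R$ be the corresponding mean of the translates of $\nu$ by $-x_1-\sum_{i\in S}m_ia_i$. By (b), these measures are uniformly bounded on each bounded set. So a subsequence converges vaguely to a measure $\nu'$.

Masses of open sets cannot increase in the limit, and masses of compact sets cannot decrease. Thus $\nu'$ satisfies (b), and $\nu'(\{0\})\ge2^{-n-1}$. Condition (c) and the periods of $\nu$ pass to the limit. For $i\in S$, the measure $(1-T_{a_i})\nu_R$ has total variation $O(1/R)$ on each bounded set, so $a_i$ is a period of $\nu'$. The measure $2^{n+1}\nu'$ has the required properties. \done

\medskip
Applying Lemma 10 to (9) for each $I$ in turn, with $g=f$ and $x_0=0$, we obtain the following.

\hd{Corollary 1.} {\it Given an averaged tiling of level $K$, there is one of bounded level whose group of periods contains the original periods and, for every $I$, contains $t_I$ or some $v_i$ with $i\in I$.}

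\hd{Lemma 11.} {\it Let $n\ge2$, let $\nu$ be an averaged tiling of level $K$ with period $v_j$, and let $\pi$ be the projection along $v_j$. For a Borel set $A$ in the quotient, let $\bar\nu(A)$ be the $\nu$-measure of a fundamental domain of $\Z v_j$ in $\pi^{-1}(A)$. Then $\bar\nu$ is an averaged tiling of level $K$ for $P/v_j$, and $\pi$ maps periods of $\nu$ to periods of $\bar\nu$.}

\hd{Proof.} Condition (a) and the statement on periods are clear. Over each interior point of $\pi P$, the chord of $P$ is longer than $v_j$, since the other generators span $\E^n$. So $\inte(P)$ contains a fundamental domain over $\inte(\pi P)$, which gives (b).

The convolution of $\nu$ with the uniform measure on $[-\frac12v_j,\frac12v_j]$ is a constant times the product of $\bar\nu$ and length measure along $v_j$. Therefore condition (c) for a set $I\ni j$ descends to condition (c) for the facet of $P/v_j$ indexed by $I\setminus\{j\}$, whose facet vector is $\pi t_I$. \done

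\medskip
The next lemma is the main step. It shows that a generator can be a period only when the projection along it is rational.

\hd{Lemma 12.} {\it Let $n\ge2$ and $N\ge n+2$. If an averaged tiling of level $K$ has period $v_j$, then $h(P/v_j)$ is bounded.}

\hd{Proof.} We use induction on $n$. Replace the averaged tiling by the one given by Corollary 1, and let $\Gamma$ be its group of periods. Put $V=\{i:v_i\notin\Gamma\}$. Then $j\notin V$, and $t_I\in\Gamma$ for every $I\subset V$. If $V$ is empty, Lemma 9 bounds $h(P)$ and hence $h(P/v_j)$. Otherwise we consider two cases.

\hd{Case 1.} {\it $|V|\ge n$, or $n=2$ and $|V|=1$.} We may assume that all $v_i$ with $i\in V$ are congruent to one vector $w$ modulo $\Gamma$. This follows from Lemma 6 when $|V|\ge n$, and is trivial when $|V|=1$. If the second alternative of Lemma 6 holds, Lemma 9 again bounds $h(P)$. If the first holds, $|V|-n+2$ is odd. This number is also odd when $n=2$ and $|V|=1$.

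Apply Lemma 11 and then Corollary 1 to $P/v_j$. This gives an averaged tiling of bounded level with a group of periods $\bar\Gamma\supset\pi\Gamma$. Choose $J\subset V$ with $|J|=n-2$. Then $\bar\Gamma$ contains either $\pi v_i$ for some $i\in J$, or $\pi t_{J\cup\{j\}}$.

In the first situation $\pi w\in\bar\Gamma$. In the second $s\pi w\in\bar\Gamma$, where $s$ is a sum of $|V|-n+2$ signs and is therefore nonzero. In both situations, some positive integer at most $N$ multiplies all generators of $P/v_j$ into $\bar\Gamma$. By Lemma 9, $h(P/v_j)$ is bounded.

\hd{Case 2.} {\it $n\ge3$ and $|V|\le n-1$.} Since $N\ge n+2$, the group $\Gamma$ contains two further generators $v_a$ and $v_b$. By Lemma 11, $P/v_j$ has an averaged tiling of bounded level with periods $\pi v_a$ and $\pi v_b$. It has dimension $n-1\ge2$ and at least $(n-1)+2$ generators. By induction, its projections along $\pi v_a$ and $\pi v_b$ have bounded height. By Lemma 5, so does $P/v_j$. \done

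\sect{5. Proofs of the Theorems}
{\bf Proof of Theorem 1.} Statement (3) implies (2), by Lemma 7 and passage to a superlattice, and (2) implies (1). Now let $P+X$ be a $k$-fold tiling with $0\in X$ and $N\ge n+2$. We shall find a constant $C=C(n,k)$ such that (3) holds whenever $h(P)>C$. This proves the theorem.

First we bound $N$. By (3), for each facet of $P$ there is a tile which touches $P$ from outside along an $(n-1)$-dimensional part of that facet. Different facets give different tiles, and all these tiles lie in $3P$. Comparing volumes, we see that $P$ has at most $3^nk$ facets. Hence $N\le3^nk$.

Call an index $j$ {\it active} if some averaged tiling of level $2^{n+1}k$ has period $v_j$. By Lemmas 12 and 5, if two indices are active, then $h(P)$ is bounded in terms of $n$ and $k$. Choose $C$ larger than this bound and than $(3^nk)^nk$, and assume that $h(P)>C$. After renumbering, none of the indices $1,\ldots,N-1$ is active.

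Let $\Gamma$ be the group of periods of $X$, and let $f$ be the multiplicity function of $X$. We claim that
$$t_I\in\Gamma\qquad\hbox{whenever }N\notin I.\eqno(10)$$
Otherwise $g=f-T_{t_I}f$ is a nonzero integer-valued function. By (9) it is annihilated by $\prod_{i\in I}(1-T_{v_i})$. Lemma 10 then makes some $i\in I$ active, which is a contradiction.

For a set $J$ of $n-2$ indices not containing $N$, use the notation (4) with $g_m=\pm v_N$. By (10), we have $\tau_1,\ldots,\tau_{m-1}\in\Gamma$. Hence
$$g_i+g_{i+1}\in\Gamma\quad(1\le i\le m-2),\qquad g_2+g_3+\cdots+g_m\in\Gamma.\eqno(11)$$

\hd{Case 1.} {\it $N-n$ is odd.} Then $m$ is odd. Grouping the last sum of (11) in pairs gives $g_{m-1}+g_m\in\Gamma$, and so $\tau_m\in\Gamma$. As $J$ was arbitrary, $\Gamma$ contains every facet vector.

Apply Lemma 6 with $V=\{1,\ldots,N\}$. Its second alternative would give $h(P)\le N^nk<C$ by Lemma 9. So the generators, with suitable signs, are balanced, and their differences lie in the discrete group $\Gamma$. The differences span $\E^n$, so they generate a lattice $\Lambda$. Thus $P$ is of type I. Since $X$ is a union of translates of $\Lambda$, the number $k$ is a multiple of $\vol(P)/\det\Lambda=\kappa$.

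\hd{Case 2.} {\it $N-n$ is even.} Now grouping the last sum of (11) in pairs gives $u=v_N\in\Gamma$. Apply Lemma 6 with $V=\{1,\ldots,N-1\}$. As before, $v_1,\ldots,v_{N-1}$ are balanced for suitable signs, and their differences together with $u$ generate a lattice $\Lambda\subset\Gamma$. Write $X$ as a union of $q$ translates $\Lambda+z_1,\ldots,\Lambda+z_q$. Then
$$k=q\,\vol(P)/\det\Lambda.\eqno(12)$$

Let $\pi$ be the projection along $u$, and let $\bar f$ be the function of atoms of the measure obtained from $\delta_X$ in Lemma 11. Up to a constant factor, $\bar f(z)$ counts the indices $i$ with $z\in\pi\Lambda+\pi z_i$.

Modulo $\pi\Lambda$, every generator of $P/u$ is congruent to $\pi v_1$. By (5), every facet vector of $P/u$ is congruent to $\pm\pi v_1$. So equation (9) for $P/u$ becomes
$$(1-T_{\pi v_1})^{n-1}\bar f=0.$$
Along each orbit of $\pi v_1$, the function $\bar f$ is therefore a bounded polynomial, that is, a constant.

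Hence the multiset of the $q$ points $\pi z_i$ modulo $\pi\Lambda$ is invariant under translation by $\pi v_1$. It follows that $\pi v_1$ has a finite order $r$ modulo $\pi\Lambda$, and that $r$ divides $q$. Thus $P$ is of type II, and $\kappa$ divides $k$ by (12). \done

\hd{Remark 1.} For given $n$ and $k$, the tiles of types I and II form finitely many families. Normalize $\Lambda=\Z^n$ and write the balanced generators as $v_i=a_i-p$ with $a_i\in\Z^n$. The convex hull of the $a_i$, together with $a_1+u$ for type II, has volume at most $2^nk$. So there are finitely many choices of these points up to unimodular equivalence \cite{lazi}. Every determinant of generators is an affine function of $p$. Hence $p$ ranges over finitely many open convex polytopes for type I, and over finitely many segments parallel to $u$ for type II. On each of them $\kappa$ is continuous and integer-valued, and so it is constant.

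\hd{Proof of Theorem 2.} If the generators generate a lattice, this lattice contains all facet vectors, and Lemma 2 applies. Types I and II are covered by Lemma 7. Conversely, let $P$ be a cubical $k$-fold tile which is not a parallelohedron. If $h(P)<\infty$, it is an affine image of a zonotope with integer generators. If $h(P)=\infty$, it is not among the exceptions of Theorem 1, so it is of type I or II. \done

\hd{Proof of Theorem 3.} Consider $P(D,c)$. The linear relations among its generators with coefficient sum zero form the rational plane given by the first two relations in (2). So the differences of the generators generate a lattice $\Lambda$.

Let $e$ be the index in $\Z^2$ of the lattice generated by the $x_i$. Expressing the $x_i$ in a basis of this lattice puts us in the situation of Lemma 8. Hence $\vol(P)/\det\Lambda=2\,{\rm area}(D)/e$.

No three of the points $x_i/c_i$ are collinear, so the generators are in general position by (7). For $\ell=\ell_I$, formula (8) gives an affine dependence among four vertices of a convex polygon. It has two positive and two negative coefficients. So the generators are balanced, and $P(D,c)$ is of type I with $\kappa=2\,{\rm area}(D)/e$. By Lemma 7, it is an $e\kappa$-fold lattice tile.

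Conversely, a nonexceptional tile with $n+3$ generators is of type I by parity, and $k=j\kappa$ for an integer $j$. Choose a positive relation $c$ among its generators, and define the $x_i$ as in Lemma 8. By (7), no three of the points $x_i/c_i$ are collinear. By (8) and balance, any four of them are in convex position. So they are the vertices of a convex polygon. Lemma 8 gives $P=P(D,c)$ with $2\,{\rm area}(D)=\kappa$. Finally, applying an integer matrix of determinant $j$ to $D$ multiplies its area by $j$ and does not change $P(D,c)$. \done

\hd{Example 1.} Let $D$ be the hexagon of area $3$ with edges $\pm(1,0)$, $\pm(1,1)$, $\pm(0,1)$, and let all $c_i=1$. Then $P(D,c)$ is generated by
$$(1,0,\pm1),\qquad(0,1,\pm1),\qquad(-1,-1,\pm1).$$
It has thirty parallelogram facets and volume $36$. The differences of its generators generate a lattice of determinant $6$, with which it tiles $\E^3$ sixfold. It is neither a parallelohedron nor a cylinder. By Lemma 4, it has no translative tiling of smaller multiplicity.

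\hd{Proof of Theorem 4.} Take $D$ with $2\,{\rm area}(D)=a(n+3)$. The admissible vectors $c$ form a nonempty open set, so the spaces of relations (2) form an $n$-parameter family. The affine class of $P(D,c)$ determines this space up to signed permutations of the coordinates. Thus Theorem 3 gives infinitely many inequivalent $a(n+3)$-fold tiles.

For the converse, Lemma 4 settles $n=2$. Let $n\ge3$. By Theorem 1, it suffices to show that $\kappa\ge a(n+3)$ for every $P$ of type I or II with $h(P)>\kappa$.

\hd{Case 1.} {\it Type I with $N=n+3$.} This follows from the proof of Theorem 3.

\hd{Case 2.} {\it Type I with $N\ge n+5$.} Fix a generic vector $y$. The vertices of $P$ at which $y$ points into $\inte(P)$ correspond to the bounded regions of the arrangement $\{\ell:\ell(v_i)=0\}$ in the affine space $\{\ell:\ell(y)=-1\}$. This is an arrangement of $N$ hyperplanes in general position in dimension $n-1$, so it has $\binom{N-1}{n-1}$ bounded regions.

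Every vertex of $P$ has the form $\frac12\sum\epsilon_iv_i$ with $\epsilon_i=\pm1$, and it lies on some facet $F_I\pm\frac12t_I$. By balance, the signs outside $I$ have sum zero. So $\sum\epsilon_i$ takes at most $n$ values. Vertices with the same value are congruent modulo $\Lambda$. Moving the vertices counted above slightly in the direction $y$ produces interior points of $P$, of which at most $\kappa$ can be mutually congruent. Therefore
$$\kappa\ge\frac1n\binom{N-1}{n-1}\ge\frac{(n+1)(n+2)(n+3)(n+4)}{120}.\eqno(13)$$

On the other hand, the vectors $(0,1),(1,0),(1,1),\ldots,(1,p-2)$ generate a lattice $2p$-gon of area $p-1+\binom p3$. Taking $p=\lceil(n+3)/2\rceil$, and deleting a vertex if necessary, we get $a(6)\le6$ and
$$a(n+3)\le\frac{(n+2)(n^2+4n+24)}{24}.\eqno(14)$$
For $n=3$, the right side of (13) is $7$. For $n\ge4$, it is at least the right side of (14), because $n^3+3n^2-n\ge108$.

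\hd{Case 3.} {\it Type II with $N\ge n+4$.} Deleting $u$ leaves a zonotope of type I with smaller volume, whose lattice is contained in $\Lambda$. So Cases 1 and 2 apply.

\hd{Case 4.} {\it Type II with $N=n+2$.} Let $\Lambda'$ and $\lambda$ be as in (6). If $\lambda$ were an integer, $\Lambda'$ would contain all generators, giving $h(P)\le\kappa$. So the fractional part $\theta$ of $-\lambda$ lies in $(0,1)$. Replace $u$ by the two vectors
$$v_{n+2}=\theta u,\qquad v_{n+3}=(\theta-1)u.$$
The $n+3$ vectors $v_i$ still generate $P$. They satisfy a positive relation $c$, and they are all congruent modulo $\Lambda'$. Hence their differences generate a lattice $\Lambda''\subset\Lambda'$, and $\kappa\ge\vol(P)/\det\Lambda''$.

Define $x_i$ as in Lemma 8 and put $p_i=x_i/c_i$. By (7), the points $p_1,\ldots,p_{n+1}$ are distinct and collinear, and no other triple is collinear. Let $p_i$ and $p_j$ be the two extreme points among them. Apply (8) to the functional vanishing on the other $n-1$ of $v_1,\ldots,v_{n+1}$. It has opposite signs on $v_i$ and $v_j$ by balance, and opposite signs on $v_{n+2}$ and $v_{n+3}$.

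Thus $p_i,p_j,p_{n+2},p_{n+3}$ form a convex quadrilateral with $p_ip_j$ as a side, and all $n+3$ points lie on its boundary. Lemma 8 gives $\vol(P)/\det\Lambda''\ge a(n+3)$. \done

\hd{Proof of Theorem 5.} Let $e_1,\ldots,e_n$ be the standard basis and put $\omega=1/(n-2)$. Let $P$ be generated by
$$g_1=e_1+3e_n,\quad g_2=e_1+e_n,\quad g_3=e_1-e_n,\quad g_4=e_1-3e_n$$
and by the vectors $\pm e_j+\omega e_n$ for $2\le j\le n-1$. So $P$ is the sum of an octagon and $n-2$ rhombi, lying in planes which all contain $e_n$.

Consider a facet with normal functional $\ell$. If $\ell(e_n)=0$, then $\ell$ is proportional to a coordinate functional, and the facet vector is $\pm4e_1$ or $\pm2e_j$. If $\ell(e_n)>0$, then $\ell$ vanishes on exactly one generator from each plane. The octagon contributes $\pm3e_1+3e_n$ or $\pm e_1+7e_n$ to the facet vector, and the $j$th rhombus contributes $\pm e_j+\omega e_n$. Hence all facet vectors lie in the lattice
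$$\Lambda=\{x\in\Z^n:\ x_1\equiv\cdots\equiv x_{n-1}\ ({\rm mod}\ 2),\ \ x_n\equiv0\ ({\rm mod}\ 4)\},$$
which has determinant $2^n$.

The projection of $P$ along $e_n$ is the box $[-2,2]\times[-1,1]^{n-2}$. The chord over each point of the box is the sum of the corresponding chords of the $n-1$ polygons. The octagon has area $20$ and each rhombus has area $2\omega$. Therefore
$$\vol(P)=20\cdot2^{n-2}+(n-2)\cdot2\omega\cdot4\cdot2^{n-3}=6\cdot2^n.$$
By Lemma 2, $P+\Lambda$ is a sixfold tiling.

The belt parallel to the $n-2$ vectors $e_j+\omega e_n$ has ten facets, so $P$ is not a parallelohedron. Suppose that $P$ were a direct sum of bodies in complementary subspaces $S$ and $S'$. Then each generator would lie in one of them. Two of the $g_i$ would lie in the same subspace, say $S$, so $S$ would contain $e_1$ and $e_n$. The two generators of each rhombus have sum $2\omega e_n\in S$, which forces both into $S$. Hence $S=\E^n$, a contradiction. \done

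\bigskip
We close with two questions which these results leave open.

\hd{Problem 1.} Does every cubical $k$-fold translative tile in $\E^n$ other than a parallelohedron satisfy $k\ge a(n+3)$? By Theorem 4, there can be only finitely many counterexamples in each dimension, up to affine maps. By Lemma 4, there are none for $n=2$ or $3$.

\hd{Problem 2.} Extend Theorem 1 to convex bodies whose facets need not be parallelotopes.

\begin{thebibliography}{99}
\bibitem{bato}I. B\'ar\'any and N. Tokushige, The minimum area of convex lattice $n$-gons, {\it Combinatorica} {\bf 24} (2004), 171--185.
\bibitem{boll}U. Bolle, On multiple tiles in $R^2$, {\it Intuitive Geometry}, Colloq. Math. Soc. J. Bolyai {\bf 63} (1994), 39--43.
\bibitem{gkrs}N. Gravin, M. N. Kolountzakis, S. Robins and D. Shiryaev, Structure results for multiple tilings in 3D, {\it Discrete Comput. Geom.} {\bf 50} (2013), 1033--1050.
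\bibitem{grs}N. Gravin, S. Robins and D. Shiryaev, Translational tilings by a polytope, with multiplicity, {\it Combinatorica} {\bf 32} (2012), 629--649.
\bibitem{grta}R. Greenfeld and T. Tao, The structure of translational tilings in $\Z^d$, {\it Discrete Anal.} (2021), Paper No. 16.
\bibitem{hsyz1}M. Han, K. Sriamorn, Q. Yang and C. Zong, Twofold translative tiles in three-dimensional space, arXiv:2106.15388.
\bibitem{hsyz2}M. Han, K. Sriamorn, Q. Yang and C. Zong, The three and fourfold translative tiles in three-dimensional space, arXiv:2109.07116.
\bibitem{hsyz3}M. Han, K. Sriamorn, Q. Yang and C. Zong, Characterization of the three-dimensional fivefold translative tiles, arXiv:2307.07824.
\bibitem{honi}W. Hochst\"attler and R. Nickel, The flow lattice of oriented matroids, {\it Contrib. Discrete Math.} {\bf 2} (2007), 68--86.
\bibitem{kasz}J. Kari and M. Szabados, An algebraic geometric approach to Nivat's conjecture, {\it Inform. and Comput.} {\bf 271} (2020), 104481.
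\bibitem{kolo}M. N. Kolountzakis, On the structure of multiple translational tilings by polygonal regions, {\it Discrete Comput. Geom.} {\bf 23} (2000), 537--553.
\bibitem{lazi}J. C. Lagarias and G. M. Ziegler, Bounds for lattice polytopes containing a fixed number of interior points in a sublattice, {\it Canad. J. Math.} {\bf 43} (1991), 1022--1035.
\bibitem{levliu}N. Lev and B. Liu, Multi-tiling and equidecomposability of polytopes by lattice translates, {\it Bull. Lond. Math. Soc.} {\bf 51} (2019), 1079--1098.
\bibitem{liu}B. Liu, Periodic structure of translational multi-tilings in the plane, arXiv:1809.03440.
\bibitem{mcmu}P. McMullen, Convex bodies which tile space by translation, {\it Mathematika} {\bf 27} (1980), 113--121.
\bibitem{simp}R. J. Simpson, Convex lattice polygons of minimum area, {\it Bull. Austral. Math. Soc.} {\bf 42} (1990), 353--367.
\bibitem{venk}B. A. Venkov, On a class of Euclidean polytopes, {\it Vestnik Leningrad Univ. Ser. Mat. Fiz. Him.} {\bf 9} (1954), 11--31.
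\bibitem{yang}Q. Yang, On multiple translative tiling in the plane, arXiv:1809.04272.
\bibitem{yz}Q. Yang and C. Zong, Characterization of the two-dimensional fivefold translative tiles, {\it Bull. Soc. Math. France} {\bf 149} (2021), 119--153.
\bibitem{zieg}G. M. Ziegler, {\it Lectures on Polytopes}, Springer-Verlag, New York, 1995.
\bibitem{zong}C. Zong, Characterization of the two-dimensional fivefold and sixfold lattice tiles, arXiv:1712.01122, arXiv:1904.06911.
\end{thebibliography}
\end{document}
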